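# A short proof of the Gaussian limit theorem for random matrix moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Nagel proved that the first $k$ coordinates of a uniformly random point in the $n$th moment space of $p\times p$ matrix measures on $[0,1]$ converge, after standardization, to independent GOE or GUE matrices. We give a short, self-contained proof that treats the real and complex cases together. The standardized moments are rescaled cosine moments. Their joint density is a power of a single $p\times p$ determinant, and the theorem reduces to $(1-t/n)^n\to e^{-t}$.

## 1. The theorem

Fix $p\ge1$. Let $\mathcal H$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $p\times p$ matrices, with Lebesgue measure on the independent real coordinates. Put
$$
\kappa=1+\frac{\beta(p-1)}2 ,
$$
so that $\dim_{\mathbb R}\mathcal H=\kappa p$. For self-adjoint matrices, $X<Y$ means that $Y-X$ is positive definite, and $X\le Y$ means that it is positive semidefinite. We regard $y=(Y_1,\dots,Y_k)\in\mathcal H^k$ as a block column of size $kp\times p$, and write
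$$
\|y\|^2=\operatorname{tr}y^*y=\sum_{j=1}^k\operatorname{tr}Y_j^2 .
$$
Let $\varphi$ be the probability density on $\mathcal H^k$ proportional to $e^{-\|y\|^2/2}$. It is the joint density of $k$ independent matrices from the Gaussian orthogonal ensemble (GOE, $\beta=1$) or the Gaussian unitary ensemble (GUE, $\beta=2$).

A *matrix probability measure* is an $\mathcal H$-valued Borel measure with positive semidefinite values and total mass $I$. The $n$th moment space is
$$
\mathcal M_n=\Big\{(S_1,\dots,S_n):\ S_i=\int x^i\,d\mu(x),\ \ \mu\text{ a matrix probability measure on }[0,1]\Big\}.
$$
Set
$$
s_i=4^{-i}\binom{2i}{i},\qquad a_{ij}=4^{1-i}\binom{2i}{i-j}\quad(1\le j\le i),
$$
and let $A$ be the lower triangular $k\times k$ matrix with entries $a_{ij}$.

**Theorem.** *Fix $k\ge1$. For $n\ge k$, let $(S_{1,n},\dots,S_{n,n})$ be uniformly distributed on $\mathcal M_n$, and put*
$$
Y^{(n)}=\sqrt{8\kappa n}\;(A^{-1}\otimes I)\,\big(S_{i,n}-s_iI\big)_{i=1}^k .
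$$
*Then $Y^{(n)}$ has a density that converges to $\varphi$ pointwise and in $L^1$ as $n\to\infty$. In particular, $Y^{(n)}$ converges in total variation, and hence in distribution, to $k$ independent GOE ($\beta=1$) or GUE ($\beta=2$) matrices. All mixed moments of its entries converge as well.*

Since $8\kappa=4(p+1)$ for $\beta=1$ and $8\kappa=8p$ for $\beta=2$, this contains the main theorem of Dette and Nagel [3, Theorem 2.2] and its complex version [3, Theorem 5.3].

## 2. Earlier proofs and what is new

The case $p=1$ is due to Chang, Kemperman and Studden [1]. For general $p$, convergence in distribution is due to Dette and Nagel [3]. Their proof starts from the theory of matrix canonical moments of Dette and Studden [4], and has four stages.

1. It computes the Jacobian of the nonlinear map from moments to canonical moments, and finds that the latter are independent matrix Beta variables.
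2. It proves a central limit theorem for the matrix Beta law using Stirling's formula, and computes second moments using Aomoto's integral.
3. It expresses the moments in terms of the canonical moments, using matrix orthogonal polynomials.
4. It differentiates this noncommutative expression and applies the delta method. The matrix $A$ is taken from the scalar computation in [1].

The shortest related argument I know is that of Gamboa, Nagel, Rouault and Wagener [6, Section 3], for complex matrix measures on the unit circle. There the linearization is easier, but the proof still uses independent canonical moments, their limit law, a Taylor expansion of the inverse map, and the delta method. It concerns a different uniform distribution, under which the self-adjoint sequences needed here form a null set. For the interval, [6] refers to [3].

**What is new** is a proof that needs none of the four stages. We find the density of $Y^{(n)}$ itself by repeating one integral, in a form from which the Gaussian limit can be read off. No normalizing constant is evaluated, and no result from moment theory or random matrix theory is assumed. The stronger modes of convergence are not stated in [3] and come at no extra cost, but the contribution is the proof.

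The ingredients are classical. The substitution in Step 1 is the Szegő map; see [2, 5] for matrix measures. The Schur complement in Step 2 is the self-adjoint case of the one-step extension of block Toeplitz matrices [5], and the integration variable $X$ there is a canonical moment, or Verblunsky coefficient. Step 3 is the usual Fejér-mean proof of Herglotz's theorem. The logarithm of the determinant ratio in (2) appears in [6] as a large deviation rate function on the circle, up to a constant factor. Everything we need from these ideas is proved below.

## 3. Proof

We use the standard Schur complement rule. If $P>0$ and $W=W^*$, then
$$
\begin{pmatrix}P&Q\\Q^*&W\end{pmatrix}
$$
is positive definite if and only if $W-Q^*P^{-1}Q$ is, and its determinant is $\det P\cdot\det(W-Q^*P^{-1}Q)$. By permuting rows and columns together, we may take $P$ to be any positive definite principal submatrix.

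### Step 1. The standardized moments are cosine moments

Substitute $x=\cos^2(\theta/2)$ with $\theta\in[0,\pi]$, and regard $\mu$ as a measure on $[0,\pi]$. The binomial theorem gives
$$
x^i=4^{-i}\big(e^{\mathrm i\theta/2}+e^{-\mathrm i\theta/2}\big)^{2i}=s_i+\frac12\sum_{j=1}^i a_{ij}\cos j\theta .
$$
Hence the cosine moments $C_j=\int\cos j\theta\,d\mu(\theta)$ satisfy
$$
S_i-s_iI=\frac12\sum_{j=1}^i a_{ij}C_j .
$$
As $a_{ii}\neq0$, this is an invertible affine change of coordinates on $\mathcal H^n$. Under the hypothesis of the theorem, $(C_1,\dots,C_n)$ is therefore uniform on the convex set $K_n$ of all cosine moment vectors, and
$$
Y^{(n)}=\sqrt{2\kappa n}\,(C_1,\dots,C_k).\tag{1}
$$

### Step 2. Integrating out one coordinate

For $m\ge1$ and $c=(C_1,\dots,C_m)\in\mathcal H^m$, put $C_0=I$ and define
$$
T_\ell(c)=\big(C_{|i-j|}\big)_{i,j=0}^{\ell}\quad(0\le \ell\le m),\qquad D_m=\{c\in\mathcal H^m: T_m(c)>0\}.
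$$
The set $D_m$ is open and convex, and contains $0$. It is bounded, because the entries of a positive definite matrix with unit diagonal have modulus at most $1$. Deleting the last coordinate maps $D_{m+1}$ into $D_m$.

Since $T_m=\begin{pmatrix}I&c^*\\c&T_{m-1}\end{pmatrix}$, for $c\in D_m$ we have
$$
R_m(c):=I-c^*\,T_{m-1}(c)^{-1}c>0,\qquad \rho_m(c):=\det R_m(c)=\frac{\det T_m(c)}{\det T_{m-1}(c)} .\tag{2}
$$

**Lemma 1.** *For $c\in D_m$ and $s\ge0$,*
$$
\int_{\{Z\in\mathcal H:\ (c,Z)\in D_{m+1}\}}\rho_{m+1}(c,Z)^s\,dZ=b(s)\,\rho_m(c)^{s+\kappa},
$$
*where $b(s)=\int_{-I<X<I}\det(I-X^2)^s\,dX\in(0,\infty)$. In particular, every point of $D_m$ extends to a point of $D_{m+1}$.*

*Proof.* Write $T=T_{m-1}(c)$ and $R=R_m(c)$. Let $J$ be the permutation matrix that reverses the order of $m$ blocks of size $p$. Then $J=J^*=J^{-1}$ and $JT=TJ$. Consequently $M=c^*T^{-1}Jc$ lies in $\mathcal H$, and $(Jc)^*T^{-1}(Jc)=c^*T^{-1}c$.

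Substitute $Z=M+R^{1/2}XR^{1/2}$ with $X\in\mathcal H$. The Schur complement of the middle block in
$$
T_{m+1}(c,Z)=\begin{pmatrix}I&c^*&Z\\ c&T&Jc\\ Z&c^*J&I\end{pmatrix}
$$
is
$$
\begin{pmatrix}R&Z-M\\Z-M&R\end{pmatrix}
=\begin{pmatrix}R^{1/2}&0\\0&R^{1/2}\end{pmatrix}
\begin{pmatrix}I&X\\X&I\end{pmatrix}
\begin{pmatrix}R^{1/2}&0\\0&R^{1/2}\end{pmatrix}.
$$
The middle factor has eigenvalues $1\pm\lambda$, where $\lambda$ runs over the eigenvalues of $X$. So $(c,Z)\in D_{m+1}$ if and only if $-I<X<I$, and in that case
$$
\rho_{m+1}(c,Z)=\frac{\det T\,(\det R)^2\det(I-X^2)}{\det T\,\det R}=\rho_m(c)\det(I-X^2).
$$

It remains to check that $dZ=\rho_m(c)^\kappa\,dX$. After an orthogonal or unitary change of basis, $R=\operatorname{diag}(r_1,\dots,r_p)$. The map $X\mapsto R^{1/2}XR^{1/2}$ then multiplies the entry $X_{ij}$ by $\sqrt{r_ir_j}$. Its determinant on $\mathcal H$ is thus
$$
\prod_i r_i\prod_{i<j}(r_ir_j)^{\beta/2}=(\det R)^\kappa.\qquad\square
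$$

### Step 3. Identifying the moment space

**Lemma 2.** *The sets $K_n$ and $D_n$ differ by a Lebesgue null set.*

*Proof.* Both sets are convex, and the boundary of a convex set is null. So it suffices to show that they have the same closure. Consider the block columns
$$
U_N(\theta)=\big(\cos(j\theta)\,I\big)_{j=0}^N,\qquad V_N(\theta)=\big(\sin(j\theta)\,I\big)_{j=0}^N .
$$
We use the identity $\cos((i-j)\theta)=\cos i\theta\cos j\theta+\sin i\theta\sin j\theta$ once for each inclusion.

If $c\in K_n$ comes from the measure $\mu$, then
$$
T_n(c)=\int U_n\,d\mu\,U_n^*+\int V_n\,d\mu\,V_n^*\ \ge\ 0 .
$$
Hence $T_n(tc)=(1-t)I+tT_n(c)>0$ for $0\le t<1$, and so $c\in\overline{D_n}$.

Conversely, let $c\in D_n$. By Lemma 1, it extends to a point $(C_1,\dots,C_N)\in D_N$ for each $N\ge n$. Then
$$
F_N(\theta):=\frac{U_N^*T_NU_N+V_N^*T_NV_N}{N+1}
=I+2\sum_{j=1}^N\Big(1-\frac j{N+1}\Big)C_j\cos j\theta
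$$
is a positive semidefinite element of $\mathcal H$. Thus $F_N(\theta)\,d\theta/\pi$ is a matrix probability measure on $[0,\pi]$. Its first $n$ cosine moments are $\big(1-\frac j{N+1}\big)C_j$. Letting $N\to\infty$ gives $c\in\overline{K_n}$. $\square$

In particular, $\mathcal M_n$ has finite positive volume, so its uniform distribution is well defined.

### Step 4. The density and its limit

By Step 1 and Lemma 2, $(C_1,\dots,C_n)$ is uniform on $D_n$. Integrate out $C_n,C_{n-1},\dots,C_{k+1}$ in turn, using Lemma 1 with $s=0,\kappa,\dots,(n-k-1)\kappa$. This shows that $(C_1,\dots,C_k)$ has density proportional to
$$
\rho_k(c)^{\kappa(n-k)}=\det\big(I-c^*\,T_{k-1}(c)^{-1}c\big)^{\kappa(n-k)}\tag{3}
$$
on $D_k$, and zero elsewhere.

Put $\varepsilon_n=(2\kappa n)^{-1/2}$. By (1), $Y^{(n)}$ has density $g_n/\int g_n$, where
$$
g_n(y)=\det\Big(I-\frac{y^*\,T_{k-1}(\varepsilon_ny)^{-1}\,y}{2\kappa n}\Big)^{\kappa(n-k)}\qquad\text{if }\varepsilon_ny\in D_k,
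$$
and $g_n(y)=0$ otherwise.

*Pointwise limit.* Fix $y$. Then $\varepsilon_ny\in D_k$ for large $n$, and $T_{k-1}(\varepsilon_ny)$ tends to the identity matrix. Since $\det(I-tB)=1-t\operatorname{tr}B+O(t^2)$ as $t\to0$, uniformly for bounded $B$,
$$
g_n(y)=\Big(1-\frac{\|y\|^2+o(1)}{2\kappa n}\Big)^{\kappa(n-k)}\longrightarrow e^{-\|y\|^2/2}.
$$

*Domination.* For $c\in D_k$, the positive definite matrix $T_{k-1}(c)$ has trace $kp$. Its eigenvalues are therefore at most $kp$, and $T_{k-1}(c)^{-1}\ge I/(kp)$. Applying $r\le e^{r-1}$ to the eigenvalues of $R_k(c)$, which are positive, gives
$$
\rho_k(c)\le\exp\big(-\operatorname{tr}(c^*T_{k-1}(c)^{-1}c)\big)\le e^{-\|c\|^2/(kp)} .
$$
So for $n\ge2k$ and all $y$,
$$
0\le g_n(y)\le\exp\Big(-\frac{n-k}{2nkp}\|y\|^2\Big)\le e^{-\|y\|^2/(4kp)} .
$$

By dominated convergence, $g_n\to e^{-\|y\|^2/2}$ in $L^1$, and this remains true after multiplication by any fixed polynomial in the real coordinates of $y$. In particular, $\int g_n\to\int e^{-\|y\|^2/2}\,dy>0$. Hence $g_n/\int g_n\to\varphi$ pointwise and in $L^1$, and all mixed moments converge. This proves the theorem. $\blacksquare$

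## 4. A by-product: the volume of the moment space

The proof did not need the constants $b(s)$. Keeping track of them recovers the volume formula [3, Theorem 2.1] and its complex analogue.

We have $D_1=\{-I<C_1<I\}$ and $\rho_1=\det(I-C_1^2)$, so Lemma 1 gives
$$
\operatorname{vol}D_n=\prod_{j=1}^n b\big((j-1)\kappa\big).
$$
Let $B_p(a,a)=\int_{0<U<I}\det\big(U(I-U)\big)^{a-\kappa}\,dU$ be the real or complex matrix Beta integral. The substitution $X=2U-I$ gives
$$
b\big((j-1)\kappa\big)=2^{(2j-1)\kappa p}\,B_p(j\kappa,j\kappa).
$$
The map $(C_j)\mapsto(S_j)$ of Step 1 is triangular with diagonal coefficients $a_{jj}/2=2^{1-2j}$, so its determinant is $\prod_{j=1}^n 2^{(1-2j)\kappa p}$. The powers of two cancel, and
$$
\operatorname{vol}\mathcal M_n=\prod_{j=1}^nB_p(j\kappa,j\kappa).
$$
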